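\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\mi}{{-\mathbf 1}}
\newcommand{\ze}{{\mathbf 0}}
\newcommand{\pl}{{+\mathbf 1}}
\newcommand{\EE}{\mathcal E}
\newcommand{\Gm}{\Gamma_{\rm m}}
\newcommand{\Gf}{\Gamma_{\rm f}}
\newcommand{\Xm}{X_{\rm m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Relaxation Height in Ferromagnetic Landscapes:\\
the Blume--Capel Model in Any Dimension\\ and at Any Chemical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the metastable states of a ferromagnet with transitive symmetry and a unique ground state are homogeneous. For the Blume--Capel model this identifies them on every connected vertex--transitive graph, for every chemical potential $\lambda$ and field $h$ off the coexistence lines. On large tori of any dimension $d\ge2$ we compute the relaxation height exactly for $\lambda\le0$, and for $0<\lambda\le Mh$ with $M$ arbitrary and $h$ small. The nucleation mechanism changes near $\lambda/h=1-2^{-1/(d-1)}$. Beyond this value the critical droplet is a framed box, which loses one more diagonal from its edges whenever $(d-1)\lambda/h$ crosses an odd integer larger than one. We also find the small field asymptotics of the relaxation height, uniformly in $\lambda>0$.
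\end{abstract}

\section{Introduction}
At low temperature the slowest relaxation of a stochastic spin system is governed by the deepest well of the energy that contains no ground state. The depth $\Gm$ of this well is the \emph{relaxation height}, and the states at the bottom of such wells form the set $\Xm$ of \emph{metastable states} \cite{MNOS,CN}. Finding them involves two tasks. One has to solve a minimax problem for the paths leaving the candidate states, and one has to show that every other configuration lies in a shallower well.

Cirillo and Nardi \cite{CN} gave a general criterion of this kind and applied it to the two--dimensional Blume--Capel model with chemical potential $\lambda=0$ and field $0<h<1$. They proved that both the minus and the zero configuration are metastable, and they computed $\Gm$. Sharp exit times for the same model were then obtained in \cite{LL,CNS}, and on growing tori in \cite{LLM}. The case $\lambda=h=0$ is studied in \cite{K}.

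For small $0<\lambda<h$, Cirillo and Olivieri \cite{CO} had found the critical droplets in two dimensions. They are made of zeros if $h>2\lambda$, and of pluses framed by zeros if $h<2\lambda$. The infinite volume problem is treated in \cite{MO}. The region $\lambda>h$ is studied with zero boundary conditions in \cite{CJS}, where a frame without corners is also described for the torus. All these works concern the square lattice. For the Ising model the barrier is known in every dimension \cite{N,BC}.

Here we remove the restrictions $d=2$ and $\lambda=0$ from the theorem of \cite{CN}. We first show that the second task above is unnecessary for symmetric ferromagnets (Theorem~\ref{t:gen}). This gives $\Xm$ for the Blume--Capel model on all connected transitive graphs, and reduces $\Gm$ to an Ising barrier when $\lambda\le0$ (Theorem~\ref{t:states}). For $\lambda>0$ there is no such reduction, because the plus and the zero interfaces repel each other. We solve this minimax problem exactly in every dimension, for small fields with bounded ratio $\lambda/h$ (Theorem~\ref{t:exact}), and asymptotically for all $\lambda>0$ (Theorem~\ref{t:wulff}).

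Several tools are borrowed. Taking the union of a configuration with a reference path is a known device for the Ising model \cite{BH}. The uncrossing argument in Lemma~\ref{l:mono} is that of Bienstock and Seymour \cite{BS}. The use of optimal transport for lattice isoperimetry follows Petrache and Gomez \cite{PG}. Octagonal droplets are known for other planar interactions \cite{KO,CFS}.

Section~\ref{s:gen} contains the general result and Section~\ref{s:bc} the results on the Blume--Capel model. They are proved in Sections~\ref{s:pgen} and \ref{s:pbc}, respectively.

\section{Maximal stability level of ferromagnets}
\label{s:gen}

\subsection{Definitions}
Let $\Lambda$ be the vertex set of a finite connected graph $G$, and let $\mathcal S$ be a finite set of at least two integers. We consider an energy $H$ on $X=\mathcal S^\Lambda$. Configurations are ordered sitewise, and $\vee,\wedge$ denote the sitewise maximum and minimum. Constant configurations are called \emph{homogeneous}.

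A \emph{path} is a sequence of configurations in which consecutive terms differ at no more than one site. Its \emph{height} is the largest energy along it. If $\sigma$ is not a ground state, its \emph{stability level} $V_\sigma$ is the least height of a path from $\sigma$ to a configuration of lower energy, minus $H(\sigma)$. We let $\Gm=\max V_\sigma$, and we let $\Xm$ be the set of maximizers.

\begin{condition}\label{c:ferro}
\begin{enumerate}
\item For all $\sigma,\sigma'\in X$,
\begin{equation}\label{sub}
H(\sigma\vee\sigma')+H(\sigma\wedge\sigma')\le H(\sigma)+H(\sigma').
\end{equation}
The inequality is strict if $\sigma(x)<\sigma'(x)$ and $\sigma(y)>\sigma'(y)$ for some edge $xy$.
\item $H$ is invariant under a transitive group of permutations of $\Lambda$.
\item The ground state is unique.
\end{enumerate}
\end{condition}

\subsection{Results}
\begin{theorem}\label{t:gen}
Under Condition~\ref{c:ferro}, $\Gm$ is the largest stability level of a homogeneous configuration other than the ground state. If $\Gm>0$, all the elements of $\Xm$ are homogeneous.
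\end{theorem}

Thus only $|\mathcal S|-1$ stability levels have to be compared, whatever the lattice and the range of the interaction.

\section{Metastable behavior of the Blume--Capel model}
\label{s:bc}

\subsection{The model}
Let $\mathcal S=\{-1,0,+1\}$ and
\[
H(\sigma)=\sum_{\langle x,y\rangle}(\sigma(x)-\sigma(y))^2-\lambda\sum_x\sigma(x)^2-h\sum_x\sigma(x).
\]
By symmetry we take $h\ge0$. The ground state is unique except on the \emph{coexistence lines} $\{h=0,\lambda\ge0\}$ and $\{\lambda=-h\}$. The homogeneous states are denoted by $\mi,\ze,\pl$.

For a set $D$ of sites, let $P(D)$ be the number of edges leaving $D$, and put $E_t(D)=P(D)-t|D|$. We identify $\sigma$ with the pair of sets $A=\{\sigma\ge0\}\supset B=\{\sigma=+1\}$. If $N(\sigma)$ is the number of plus--minus bonds, then
\begin{equation}\label{dec}
\begin{gathered}
\EE(\sigma):=H(\sigma)-H(\mi)=E_a(A)+E_b(B)+2N(\sigma),\\
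a:=h-\lambda,\qquad b:=h+\lambda .
\end{gathered}
\end{equation}
The same formula defines $\EE$ on $\Z^d$ when $A$ is finite.

\subsection{Metastable states}
For $t>0$ let $\Gamma_G(t)$ be the stability level of the empty set for the Ising energy $E_t$ on $G$.

\begin{theorem}\label{t:states}
Let $G$ be connected and vertex--transitive, and let $(\lambda,h)$ be off the coexistence lines. If $\lambda>0$, then $\Gm=V_\mi$. If $\lambda\le0$, then $\Gm=\Gamma_G(|h+\lambda|)$. Moreover, if $\Gm>0$, then
\[
\Xm=\begin{cases}
\{\mi\}&\text{for }\lambda>0,\\
\{\mi,\ze\}&\text{for }\lambda=0,\\
\{\ze\}&\text{for }-h<\lambda<0,\\
\{\pl\}&\text{for }\lambda<-h<0,\\
\{\mi,\pl\}&\text{for }\lambda<0=h.
\end{cases}
\]
\end{theorem}

In particular, metastable states of different energies occur exactly when $\lambda=0$.

Let $p_k(n)$ be the least perimeter of an $n$--point subset of $\Z^k$. It is given by the recursion \eqref{iso} below. We put
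\[
e^k_t(n)=p_k(n)-tn,\qquad \Gamma_k(t)=\max_{n\ge0}e^k_t(n),
\]
so that $\Gamma_k(t)=\infty$ for $t\le0$. On the $d$--dimensional torus of side $L\ge3$ one has $\Gamma_G(t)=\Gamma_d(t)$ as soon as $L>(2d/t+1)^d$, see Section~\ref{s:poly}. The case $d=2$, $\lambda=0$ gives the states and the height found in \cite{CN}.

\subsection{Relaxation height at positive chemical potential}
From now on $G$ is the torus of dimension $d\ge2$ and side $L$, and $\lambda,h>0$. A \emph{quasi--cube} is a box whose side lengths differ by at most one. A largest face of a quasi--cube $Q\subset\Z^k$, regarded as a quasi--cube in $\Z^{k-1}$, is denoted by $F_Q$. Define recursively
\begin{equation}\label{KJ}
\begin{aligned}
K_1&=4+\lambda-3h,\\
J_k(F)&=\min\{K_k,\;E_a(F)+\Gamma_k(b)\},\\
K_{k+1}&=\max_Q\{2E_h(Q)+J_k(F_Q)\},
\end{aligned}
\end{equation}
where $F\subset\Z^k$ and $Q\subset\Z^{k+1}$ are quasi--cubes. We shall see that $J_k(F)$ is the barrier for covering the face $F$ with a layer of pluses and a layer of zeros. The two layers either grow together, or the zeros go first.

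Next we define the \emph{frames} of a box $Q\subset\Z^d$. Let $Q^+=Q+\{-1,0,1\}^d$, and let $\sigma_{Q,-1}$ be given by $A=Q^+$ and $B=Q$. For $j\ge0$, remove $j$ layers from every face of $Q$ and call what remains the \emph{core}. The frame $\sigma_{Q,j}$ is plus at $\ell^1$--distance at most $j$ from the core, zero at distance $j+1$, and minus elsewhere. Frames decrease with $j$ and have no plus--minus bond. With $r=\lfloor(d-1)\lambda/(2h)\rfloor$, set
\begin{equation}\label{Gf}
\begin{aligned}
U(Q)&=\min\{\EE(\sigma):\sigma_{Q,r}\le\sigma\le\sigma_{Q,r-1}\},\\
\Gf&=\max_Q\{U(Q)+J_{d-1}(F_{Q^+})\}.
\end{aligned}
\end{equation}
The maximum is over the quasi--cubes with sides larger than $2r$.

\begin{theorem}\label{t:exact}
Let $M\ge1$. There are $h_0(d,M)>0$ and $C_0(d)$ such that, for $h<h_0$, $0<\lambda\le Mh$ and $L\ge C_0h^{-d}$,
\[
\Gm=\min\{\Gamma_d(h-\lambda),\,\Gf\}.
\]
If $(d-1)\lambda/h$ is at distance at least $1/M$ from the odd integers, then $U(Q)$ can be replaced in the formula for $\Gf$ by $\EE(\sigma_{Q,j})$, where $j\ge-1$ is defined by $2j+1<(d-1)\lambda/h<2j+3$.
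\end{theorem}

The energy of a frame is an explicit polynomial in the sides of $Q$, see \eqref{poly}. For $d=2$ and $\lambda<h$ the formula gives the energies of the droplets of \cite{CO}. For $d=2$ and $j\ge0$ it reads
\[
\Gm=\max_{|p-q|\le1}\big[(4+2\lambda-2h)(p+q)-2hpq\big]+12+\lambda-3h-4j\big(\lambda-(j+2)h\big),
\]
with $p,q$ positive integers. The plus droplet is then an octagon as soon as $j\ge1$.

Our last result needs no bound on $\lambda/h$. Put $\theta_d=1-2^{-1/(d-1)}$ and
\[
W_\lambda=\Big\{y\in[-4,4]^d:\ \sum_i(|y_i|-2)_+\le\lambda\Big\}.
\]

\begin{theorem}\label{t:wulff}
As $h\to0$, uniformly in $\lambda>0$ and $L\ge C_0h^{-d}$,
\[
\Gm=(1+O(h))\times\begin{cases}
2^d\Big(\dfrac{d-1}{h-\lambda}\Big)^{d-1}&\text{if }\lambda\le\theta_dh,\\[3mm]
|W_\lambda|\Big(\dfrac{d-1}{2h}\Big)^{d-1}&\text{if }\lambda\ge\theta_dh.
\end{cases}
\]
\end{theorem}

\subsection{Exit time and escape mechanism}
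Consider the Metropolis chain at inverse temperature $\beta$, started in $\Xm$, and let $\tau$ be the hitting time of the ground state. By \cite[Theorems 4.1 and 4.9]{MNOS}, as $\beta\to\infty$ one has $\beta^{-1}\log\tau\to\Gm$ in probability and $\beta^{-1}\log\mathbb E\tau\to\Gm$. The theorems above therefore give the exponential rate of the exit time.

Step~1 in Section~\ref{s:main} also shows how optimal paths from $\mi$ to $\pl$ behave when $h\to0$ and $\lambda/h\to\theta$. If $\theta<\theta_d$, each of them visits a critical Ising droplet of zeros with no plus spin. If $\theta>\theta_d$, each of them reaches $\lfloor(2(d-1)/h)^d\rfloor$ pluses with only $o(h^{-d})$ zeros. For $d=2$ this is the line $h=2\lambda$ of \cite{CO}.

When $\lambda/h$ is unbounded we obtain $\Xm$, but only the asymptotics of $\Gm$. We do not compute prefactors or list all the saddles.

\section{Proof of the general result}
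\label{s:pgen}
For a homogeneous $\mathbf c$, define $V^\uparrow_{\mathbf c}\in[0,\infty]$ like $V_{\mathbf c}$, but using only paths in $\{\sigma\ge\mathbf c\}$.

\begin{lemma}\label{l:mono}
Assume \eqref{sub} and $V^\uparrow_{\mathbf c}<\infty$.
\begin{enumerate}
\item The value $V^\uparrow_{\mathbf c}$ is attained by an increasing path.
\item There is a path $\mathbf c=\zeta_0<\dots<\zeta_n$, with $n\ge1$ and height at most $H(\mathbf c)+V^\uparrow_{\mathbf c}$, such that $H(\zeta_n)\le H(\mathbf c)$ and
\[
H(\chi)>H(\mathbf c)\ \text{ for }\mathbf c<\chi\le\zeta_{n-1},\qquad
H(\chi)>H(\zeta_n)\ \text{ for }\mathbf c<\chi<\zeta_n .
\]
\end{enumerate}
\end{lemma}

\pf{Proof}
Item 1: call a sequence \emph{loose} if each term is bounded above by the previous one outside at most one site. Consider the loose sequences in $\{\sigma\ge\mathbf c\}$ that start at $\mathbf c$, end at lower energy, have height at most $H(\mathbf c)+V^\uparrow_{\mathbf c}$, and have the length of a given optimal path. Choose one, $\omega$, that minimizes $\sum_iH(\omega_i)$ and, subject to this, $\sum_{i,x}\omega_i(x)$.

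Suppose $\omega_i\not\le\omega_{i+1}$, so that $i\ge1$. The sequence stays loose if we replace $\omega_{i+1}$ by $\omega_i\vee\omega_{i+1}$, or if we replace $\omega_i$ by $\omega_i\wedge\omega_{i+1}$. By \eqref{sub}, either the first change lowers the energy or the second does not raise it. Both possibilities contradict the choice of $\omega$. Hence $\omega$ is increasing, and an increasing loose sequence is a path.

Item 2: let $k$ be the first index for which $Y=\{\chi:\mathbf c<\chi\le\omega_k\}$ contains a state of energy at most $H(\mathbf c)$. Let $\zeta$ be minimal among the minimizers of $H$ on $Y$. For $i\le k$ we have $\omega_i\vee\zeta\in Y$, so \eqref{sub} gives $H(\omega_i\wedge\zeta)\le H(\omega_i)$. Delete the repetitions from $(\omega_i\wedge\zeta)_{i\le k}$. The resulting path has $\zeta_n=\zeta$ and $\zeta_{n-1}\le\omega_{k-1}$, and the claims follow from the choice of $k$ and $\zeta$. \qed

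\pf{Proof of Theorem~\ref{t:gen}}
The ground state $\mathbf g$ is invariant, hence homogeneous. Let $\Gamma^*$ be the largest stability level of the other homogeneous states, and let $\sigma$ be inhomogeneous. Reversing the order if necessary, we may assume that the homogeneous state $\mathbf m$ with spin $\min_x\sigma(x)$ satisfies $\mathbf m<\mathbf g$.

By \eqref{sub}, the minimizers of $H$ on $\{\chi\le\mathbf m\}$ are closed under $\vee$. The largest of them, $\mathbf c$, is invariant and hence homogeneous, and $\mathbf c\ne\mathbf g$. If $\omega$ is an optimal path from $\mathbf c$ to lower energy, then
\[
H(\mathbf m\vee\omega_i)-H(\mathbf m)\le H(\omega_i)-H(\mathbf m\wedge\omega_i)\le H(\omega_i)-H(\mathbf c).
\]
Therefore $V^\uparrow_{\mathbf m}\le V_{\mathbf c}\le\Gamma^*$.

Take the path $\zeta$ of Lemma~\ref{l:mono} for $\mathbf m$, and an edge $xy$ with $\sigma(x)=\mathbf m(x)<\sigma(y)$. By transitivity we may assume that the first step of $\zeta$ occurs at $x$. For $i\ge1$ we apply \eqref{sub} to $\sigma$ and $\zeta_i$. If $\sigma\wedge\zeta_i=\mathbf m$, the inequality is strict because of the edge $xy$. Otherwise $\mathbf m<\sigma\wedge\zeta_i<\zeta_i$, and item~2 of the lemma applies to $\sigma\wedge\zeta_i$. In both cases
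\[
H(\sigma\vee\zeta_i)<H(\sigma)+\Gamma^*\quad(1\le i<n),\qquad H(\sigma\vee\zeta_n)<H(\sigma).
\]
So $V_\sigma<\Gamma^*$ if $\Gamma^*>0$, and $V_\sigma=0$ if $\Gamma^*=0$. \qed

\section{Proof of the results on the Blume--Capel model}
\label{s:pbc}

\subsection{Metastable states}
\pf{Proof of Theorem~\ref{t:states}}
Passing from $\sigma,\sigma'$ to their maximum and minimum affects only the bonds $xy$ on which they are oppositely ordered. Such a bond changes the sum of the two energies by $2(\sigma'(x)-\sigma(x))(\sigma'(y)-\sigma(y))<0$. Thus Condition~\ref{c:ferro} holds, and we only have to compare the homogeneous states.

Put $\Gamma_G(t)=\infty$ for $t\le0$. The function $\Gamma_G$ is nonincreasing. It is strictly decreasing where it is finite and positive, since raising $t$ lowers the energy of every nonempty set. Suppose that two sets $D,D'$ start empty, change by at most one site per step, and reach $E_s(D)+E_t(D')<0$. Stop when one of the two terms first becomes negative. That term has been at least $\Gamma_G(\max\{s,t\})$ at an earlier time, and at that time the other term was nonnegative.

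We apply this remark to \eqref{dec} and to
\[
H-H(\ze)=E_b(B)+E_{-a}(A^c)+2N,\qquad H-H(\pl)=E_{-b}(B^c)+E_{-a}(A^c)+2N.
\]
Paths that use only two spin values give matching upper bounds. We obtain
\[
V_\mi=\Gamma_G(a)\ \text{ if }\lambda\le0,\qquad V_\ze=\Gamma_G(b)\ \text{ if }b>0,\qquad V_\pl=\Gamma_G(-b)\ \text{ if }b<0.
\]
For $\lambda\le0$ we have $a\ge|b|$, with equality exactly when $\lambda h=0$. This settles the cases with $\lambda\le0$. For $\lambda>0$ we have $\EE\ge E_b(A)+E_b(B)+2\lambda|A|$. The same remark gives $V_\mi\ge\Gamma_G(b)=V_\ze$, with strict inequality if $V_\ze>0$. \qed

\subsection{Some results on polyominoes}
\label{s:poly}
Let $\mathbb N=\{0,1,\dots\}$. A \emph{down--set} is a subset of $\mathbb N^k$ that is closed under lowering coordinates. We use the edge--isoperimetric theorem for $\Z^k$ \cite{N,AB,AL}. It provides an increasing sequence of down--sets $C_n$, with $|C_n|=n$ and $P(C_n)=p_k(n)$, which passes through all quasi--cubes up to permutation of the axes. One has $p_k(0)=0$, $p_1(n)=2$ for $n\ge1$, and, for a quasi--cube $Q$ in dimension $k\ge2$,
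\begin{equation}\label{iso}
p_k(|Q|+n)=P(Q)+p_{k-1}(n),\qquad0\le n\le|F_Q|.
\end{equation}
A set of fewer than $L$ sites of the torus misses a hyperplane in every direction, so it lifts to $\Z^d$ with the same perimeter. By subadditivity, $e^d_t$ attains its maximum before it first becomes negative, and it becomes negative at some $n\le(2d/t+1)^d$. This proves that $\Gamma_G(t)=\Gamma_d(t)$ for $L>(2d/t+1)^d$.

Let $\pi_i$ be the projection along the $i$th axis. For nonempty $D\subset\Z^k$, the Loomis--Whitney inequality $\prod_i|\pi_iD|\ge|D|^{k-1}$ gives $P(D)\ge2\sum_i|\pi_iD|\ge2k|D|^{1-1/k}$. Suppose that $D$ fills a fraction $\varphi$ of a box $F$ with shortest side $s$. The same inequality shows that the ratios $|\pi_iD|/|\pi_iF|\le1$ have mean at least $\varphi^{1-1/k}$. Hence
\begin{equation}\label{box}
P(F)-P(D)\le\frac{2k}{s}|F|(1-\varphi^{1-1/k})\le\frac{2k}s|F\setminus D|.
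\end{equation}

Put $f^k_t(y)=2ky^{1-1/k}-ty$ for $y>0$, and $f^k_t(0)=0$. We drop the index $k$ when it is clear. The function $f_t$ is concave, and $f_a+f_b=2f_h$. We have $e_t=f_t$ for $k=1$, and $0\le e_t(n)-f_t(n)\le Cn^{1-2/k}$ for $k\ge2$ and $n\ge1$. For $k\ge2$ and $t>0$, the maximum of $f_t$ is
\[
\gamma_k(t)=2\big(2(k-1)/t\big)^{k-1},\quad\text{attained at}\quad y_t=\big(2(k-1)/t\big)^k .
\]
Thus $\Gamma_k(t)=\gamma_k(t)+O(t^{2-k})$, and a maximizer $n_t$ of $e_t$ satisfies $n_t\sim y_t$ as $t\to0$.

We relabel the integers $0,1,-1,2,-2,\dots$ as $0,1,2,3,4,\dots$, and so identify $\Z^d$ with $\mathbb N^d$. In these coordinates $x$ and $x+2\e_i$ are neighbors. We write $[v]=\prod_i[0,v_i)$ and $|v|=\sum_iv_i$. Then $[v]$ is a box, and $[v]^+=[v+2]$, where $2$ is added to every side. A configuration is \emph{symmetric} if $A$ and $B$ are down--sets. A down--set $D$ has the same perimeter in the two labelings, and
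\begin{equation}\label{mod}
E_t(D)=\sum_{x\in D}(2z(x)-t),\qquad z(x)=\#\{i:x_i=0\}.
\end{equation}

\begin{lemma}\label{l:sym}
Any finite family of configurations on $\Z^d$ with $A$ finite can be replaced by symmetric ones, preserving the order and the numbers $|A|,|B|$, and without raising $\EE$. Symmetric members of the family are unchanged.
\end{lemma}

\pf{Proof}
On every line parallel to a fixed axis, replace the sections of $A$ and $B$ by initial segments of $\mathbb N$ of the same sizes. Between adjacent lines the new sections are nested, which minimizes the contributions to $P(A)$, $P(B)$ and $N$. The contributions to $P(A)$ and $P(B)$ along a line also become minimal. A line that meets $B$ and contains $n$ zeros has at least $(2-n)_+$ plus--minus bonds, and it has exactly that many after the replacement. Repeat the operation for all the axes. The procedure stops, because each nontrivial replacement lowers the total sum of the coordinates. \qed

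\subsection{Growth of a double layer}
\label{s:layer}
It is enough to prove Theorem~\ref{t:exact} for all large indices along an arbitrary sequence of parameters such that
\[
h\to0,\qquad\lambda/h\to\theta\in[0,M],\qquad r\text{ and the sign of }a\text{ are constant}.
\]
We fix such a sequence until the end of Section~\ref{s:main}. The positive constants $c,C$ may depend on $d$ and $\theta$.

Put $Y_k=(2k/h)^k$ and $Z_k=((2k-1)/h)^k$. A box in $\Z^k$ has \emph{face size} if its sides are $\sim2k/h$. Induction in \eqref{KJ} shows that $J_k(F)\ge ch^{1-k}$ for $F$ of face size. It also shows that, for $k\ge2$, one has $K_k=2\gamma_k(h)+O(h^{2-k})$, and the faces of a maximizing $Q$ have face size.

In the rest of this subsection $\theta>0$. We call the dimension $k$ \emph{open} if $k\ge2$ and $\theta<1/k$, or if $k=1$ and $a\ge0$. If $k$ is not open, then $J_k(F)=K_k$ for $F$ of face size. For $k=1$ this is immediate. For $k\ge2$ it holds because $f_a(Y_k)+\gamma_k(b)$ exceeds $f_a(y_h)+f_b(y_h)$ by at least $ch^{1-k}$.

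Let $n_b$ maximize $e^k_b$. Let $n_a$ maximize $e^k_a$ if $k$ is open, and put $n_a=\infty$ otherwise. For $k=1$ the maximizers are taken equal to $1$. A \emph{staircase} is a path in $\mathbb N^2$ that starts at $(0,0)$ and raises at most one coordinate, by one, at each step. Set
\[
g_k(n,m)=e^k_a(n)+e^k_b(m)+2(m-n)_+ .
\]

\begin{lemma}\label{l:layer}
For each $k\ge1$ there is $\eps_0>0$ such that the following holds for small $h$.
\begin{enumerate}
\item Let $k$ be open, and let the sides of a box $F$ be within a factor $1\pm\eps_0$ of $2k/h$. Then $E_a(D)\ge E_a(F)$ for all $D\subset F$ with $|D|\ge(1-\eps_0)n_a$.
\item Every staircase with $n\le(1+\eps_0)Y_k$ that reaches $m\ge Z_k$ contains a point with $n_b\le m\le Z_k$ at which
\[
\text{either}\quad(\alpha)\ \ m=n_b\text{ and }n\ge n_a,\qquad\text{or}\quad(\beta)\ \ g_k(n,m)\ge K_k .
\]
\item If $F$ is a quasi--cube of face size, there is a staircase ending at $(|F|,|F|)$ on which $m\le n$ and $g_k\le J_k(F)$.
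\end{enumerate}
\end{lemma}

\pf{Proof}
Item 1: the case $k=1$ is clear. For $k\ge2$, \eqref{box} gives
\[
E_a(D)-E_a(F)\ge|F|\big[a(1-\varphi)-(1+2\eps_0)h(1-\varphi^{1-1/k})\big].
\]
The bracket is concave in $\varphi$ and vanishes at $\varphi=1$. For $\eps_0=0$ and $\varphi=y_a/Y_k<1$ it equals $(f_a(y_a)-f_a(Y_k))/Y_k\ge ch$. So it is nonnegative on the required range if $\eps_0$ is small.

Item 2: let $k=1$. If $a\ge0$, the first point with $m=1$ satisfies $(\alpha)$ unless $n=0$, in which case $g_1=4-b\ge K_1$. If $a<0$, consider the step from $(n,1)$ to $(n,2)$. For $n\ge2$ we have $g_1(n,1)=4-b-an\ge K_1$. For $n\le1$ we have $g_1(n,2)=6+O(h)>K_1$.

Now let $k\ge2$, and argue by induction. Let $Q$ attain $K_k$, and put $F=F_Q$, $q=|Q|$ and $q'=q+|F|$. Both $q$ and $q'$ are $\sim y_h$, so $n_b<q<q'<\min\{n_a,Z_k\}$. We claim that
\begin{equation}\label{rec}
e_a(n)\ge e_a(q')\quad\text{for }q'\le n\le\min\{n_a,(1+\eps_0)Y_k\}.
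\end{equation}
Fix a small $\delta>0$. For $n\le(1+\delta)q$, \eqref{iso} writes the difference as a sum of terms $e^{k-1}_a(n')$ with $n'\le(1+C\delta)Y_{k-1}$. These terms are nonnegative because $\theta>0$. For larger $n$ we have $f_a(n)\ge f_a(y_h)+ch^{1-k}$, provided $\eps_0$ is small. This proves \eqref{rec}.

Let $\hat n,\hat m$ be the numbers $n-q,m-q$, truncated to $[0,|F|]$. They form a staircase. By induction and item~1, it has a point with $0<\hat m<|F|$ and $g_{k-1}(\hat n,\hat m)\ge J_{k-1}(F)$. At that point $m=q+\hat m$, and \eqref{iso} gives
\[
g_k(q+\hat n,m)=2E_h(Q)+g_{k-1}(\hat n,\hat m)\ge K_k .
\]
If $n\le n_a$, then $g_k(n,m)\ge g_k(q+\hat n,m)$, and $(\beta)$ holds. Indeed, for $n>q'$ this is \eqref{rec}. For $n<q$, \eqref{box} gives $e_a(q)-e_a(n)\le2(q-n)$.

If $n>n_a$, go back to the first point with $n=n_a$, where $m\le q'$. If $m<n_b$ there, then $(\alpha)$ holds at a later point. Otherwise $g_k\ge\gamma_k(a)+f_b(y_h)-o(h^{1-k})>K_k$ there, which is $(\beta)$.

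Item 3: let $k=1$. If $a<0$, raise $n$ and $m$ alternately. The largest value is $g_1(2,1)=K_1$. If $a\ge0$, raise $n$ to $|F|$ first. The largest value is $4-b-a|F|=J_1(F)$.

Let $k\ge2$, and suppose $J_k(F)=K_k$. We pass through the points $(|Q|,|Q|)$ for the successive quasi--cubes $Q$. When the sides of $Q$ are within a factor $1\pm h^{1/3}$ of $2(k-1)/h$, we reach the next point by the staircase for $F_Q$ in dimension $k-1$. On it $g_k\le2E_h(Q)+J_{k-1}(F_Q)\le K_k$. Elsewhere we raise $n$ and $m$ alternately, and then $g_k\le2f_h(m)+O(h^{2-k})<K_k$.

Finally, suppose $J_k(F)<K_k$. We raise $n$ to $|F|$ first, so that $g_k\le\max\{\Gamma_k(a),J_k(F)\}$. It remains to see that $\Gamma_k(a)\le J_k(F)$. Put $p=k-1$. The ratios $\Gamma_k(a)/\gamma_k(h)$ and $J_k(F)/\gamma_k(h)$ tend to $(1-\theta)^{-p}$ and to
\[
w:=k(1+1/p)^p\,\theta+(1+\theta)^{-p}\le2,
\]
respectively. Since $(1+1/p)^p\ge5/2-1/(2p)$, we have $w\ge1+\theta/\theta'$ with $\theta'=(1+3p/2)^{-1}$. Hence $\theta\le\theta'$. Moreover $(1-\theta')^{-p}<e^{2/3}<2$. By convexity, $(1-\theta)^{-p}<1+\theta/\theta'\le w$. \qed

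\subsection{The edges of the droplet}
\label{s:edges}
Put $\ell=2(d-1)/h$ and $\xi=(d-1)\theta$, so that $2r\le\xi\le2r+2$. Then
\[
a=\frac2\ell\,(d-1-\xi+o(1)),\qquad b=\frac2\ell\,(d-1+\xi+o(1)).
\]
We choose a small $\eta>0$ and then a much smaller $\eps>0$. Constants may depend on $\eta$, except in $O(\eta)$, but never on $\eps$.

In this subsection all boxes $[v]$ have sides $(1+O(\eps))\ell$. We abbreviate $\sigma_{[v],j}$ to $\sigma_{v,j}$ and $U([v])$ to $U(v)$. Let $\rho=\lfloor(1-\eta)\ell\rfloor$. A symmetric configuration is \emph{$v$--thick} if $B\subset[v]$, $A\subset[v+2]$, and each of $B$ and $A$ contains all the sites of its box that have at most one coordinate $\ge\rho$. Frames are thick, and thickness is preserved by $\vee$ and $\wedge$. We write $\|\sigma-\sigma'\|=|A\triangle A'|+|B\triangle B'|$.

\begin{lemma}\label{l:edge}
Let $j\in\{r-1,r\}$, $\sigma^*=\sigma_{v,j}$, and let $\sigma$ be $v$--thick. Then
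\[
\EE(\sigma)\ge\EE(\sigma^*)+ch\|\sigma-\sigma^*\|
\]
in each of the following cases:
\begin{enumerate}
\item $\sigma\le\sigma^*$ and $\xi<2j+3$;
\item $\sigma\ge\sigma^*$ and $\xi>2j+1$.
\end{enumerate}
If $\sigma\ge\sigma^*$ and $\xi=2j+1$, the inequality holds with $-C\eps$ in place of $c$.
\end{lemma}

\pf{Proof}
Let $R_A=A\triangle A^*$ and $R_B=B\triangle B^*$. For $j\ge0$ put
\[
u_i(x)=\lfloor(x_i-v_i)/2\rfloor+j+1,\qquad\Delta(x)=\sum_i(u_i(x))_+ .
\]
Then $\Delta$ is the distance from the core, $B^*=\{\Delta\le j\}$ and $A^*=\{\Delta\le j+1\}$. Errors of size $O(h)N(\sigma)$ will be absorbed by the term $2N(\sigma)$ in \eqref{dec}.

Item 1: let $I(x)=\{i:x_i\ge\rho\}$ and $\kappa=|I|$. By thickness, $\kappa\ge2$ on $R_A$ and $R_B$. If one of these sets contains a site with $x_i=0$, it contains the whole segment $0\le x_i<\rho$ through that site. So the sum of $z$ over the set is at most the sum of $(d-\kappa)/\rho$. By \eqref{mod},
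\begin{equation}\label{rem}
\EE(\sigma)-\EE(\sigma^*)\ge\frac2\ell\Big[\sum_{R_B}(\xi+\kappa-1)-\sum_{R_A}(\xi+1-\kappa)-O(\eta)\|\sigma-\sigma^*\|\Big]+2N(\sigma).
\end{equation}
For $j=-1$ we have $\xi<1$, and the claim follows.

Let $j\ge0$. Discard the sites of $R_A$ that have a coordinate equal to $\rho$ or $\rho+1$. Each of them begins a segment of $R_A$ of length at least $\eta\ell/2$, so there are $o(|R_A|)$ of them. Every other $x\in R_A$ distributes a unit mass by sending
\[
\frac{(u_i)_++(j+1-\Delta)/\kappa}{j+1}\quad\text{to }x-2\e_i,\qquad i\in I(x).
\]
A site $y$ that receives positive mass lies in $B^*$ and has the same set $I$. It lies in $R_B$ unless $xy$ is a plus--minus bond. From the direction $i$ it receives at most $[(u_i(y))_++1+(j-\Delta(y))/\kappa]/(j+1)$, and so in total at most $(j+\kappa)/(j+1)$. Denoting by a superscript the retained sites with a given $\kappa$, we get
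\[
|R_A^\kappa|\le\frac{j+\kappa}{j+1}|R_B^\kappa|+N(\sigma).
\]
On the other hand,
\[
(\xi+\kappa-1)(j+1)-(\xi+1-\kappa)(j+\kappa)=(\kappa-1)(2j+1+\kappa-\xi)>0 .
\]
For small $\eta$, the bracket in \eqref{rem} is therefore at least $c\|\sigma-\sigma^*\|-CN(\sigma)$.

Item 2: for $j=-1$ we have $\sigma=\sigma^*$, so let $j\ge0$. Now put $I(x)=\{i:u_i\ge1\}$ and $\kappa=|I|$. Since $B\subset[v]$ and $A\subset[v+2]$, we again have $\kappa\ge2$ on $R_A$ and $R_B$. If one of these sets contains $x$ and $i\notin I(x)$, it also contains the site obtained by setting $x_i=0$. So the sum of $z$ over the set is at least the sum of $(1-O(\eps))(d-\kappa)/\ell$, and
\begin{equation}\label{add}
\EE(\sigma)-\EE(\sigma^*)\ge\frac2\ell\Big[\sum_{R_A}(\xi+1-\kappa)-\sum_{R_B}(\xi+\kappa-1)-C\eps\|\sigma-\sigma^*\|\Big]+2N(\sigma).
\end{equation}

We retain the sites of $R_B$ with $\Delta-u_i\le j$ for all $i\in I$, and the sites of $R_A$ with $\Delta-u_i\le j+1$ for all $i\in I$. Retained sites have $\kappa\le j+2$. A discarded site lies on a line that contains at least $v_i-2j$ sites of the same set, of which at most $2j+2$ have $u_i\ge1$. So only $o(\|\sigma-\sigma^*\|)$ sites are discarded.

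A retained $x\in R_B$ has $\Delta=j+p$ for some $p\ge1$, and $u_i\ge p$ for $i\in I$. Put $q=\sum_{i\in I}(u_i-p)=j+p-\kappa p\le j+1-\kappa$. The site $x$ distributes a unit mass by sending $(u_i-p+1)/(q+\kappa)$ to $x+2\e_i$, for $i\in I$. A receiving site $y$ has the same set $I$, and it is a retained site of $R_A$ unless $xy$ is a plus--minus bond. It receives at most $(q+1)/(q+\kappa)\le(j+2-\kappa)/(j+1)$ in total. Hence
\[
|R_B^\kappa|\le\frac{j+2-\kappa}{j+1}|R_A^\kappa|+N(\sigma).
\]
Finally,
\[
(\xi+1-\kappa)(j+1)-(\xi+\kappa-1)(j+2-\kappa)=(\kappa-1)(\xi-2j-3+\kappa).
\]
This is positive if $\xi>2j+1$ and nonnegative if $\xi=2j+1$. Inserting these bounds in \eqref{add} proves both remaining claims. \qed

We now draw the consequences for $U$. Let $\sigma$ be $v$--thick. By \eqref{sub} and item~1 for $j=r$, replacing $\sigma$ by $\sigma\vee\sigma_{v,r}$ lowers the energy by at least $ch$ for each added site. By \eqref{sub} and item~2 for $j=r-1$, taking next the minimum with $\sigma_{v,r-1}$ does not raise it. Since $\|\sigma_{v,r}-\sigma_{v,r-1}\|=O(\ell^{d-2})$, we get
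\begin{equation}\label{thick}
\EE(\sigma)\ge U(v)+ch\big(|[v]\setminus B|-C\ell^{d-2}\big)_+ .
\end{equation}

Now let $j\in\{r-1,r\}$ be defined by $2j+1\le\xi<2j+3$. By Lemma~\ref{l:sym}, $U(v)$ is attained at a symmetric, hence thick, configuration. Applying Lemma~\ref{l:edge} to its minimum and its maximum with $\sigma_{v,j}$, and using \eqref{sub}, we find
\begin{equation}\label{Uj}
\EE(\sigma_{v,j})-C\eps\ell^{d-3}\le U(v)\le\EE(\sigma_{v,j}),
\end{equation}
with equality on the right if $\xi$ is not an odd integer.

Let $\mathsf s_i$ denote the elementary symmetric polynomials in $d$ variables. The number of sites within distance $n$ of a box with sides $w$ is
\begin{equation}\label{poly}
\sum_{\kappa=0}^d2^\kappa\binom n\kappa\mathsf s_{d-\kappa}(w),
\end{equation}
and the perimeter of this set is obtained by applying $2\sum_i\partial/\partial w_i$. Consequently
\[
\EE(\sigma_{v,j})=-2h\,\mathsf s_d(v)+(4+O(h))\,\mathsf s_{d-1}(v)+\sum_{i\le d-2}O(1)\,\mathsf s_i(v),
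\]
with coefficients that do not depend on $v$. For our boxes the first derivatives of this polynomial are $O(\eps\ell^{d-2})$, and the mixed second derivatives are $-(4+O(\eps))\ell^{d-3}$. So moving one unit from a side to another one that is shorter by at least two lowers it by at least $c\ell^{d-3}$. Together with \eqref{Uj}, this gives
\begin{equation}\label{U}
\begin{gathered}
|U(v)-U(v')|\le C\eps\ell^{d-2}\sum_i|v_i-v'_i|,\\
U(v)\ge U(v')\quad\text{if }|v|=|v'|\text{ and }[v']\text{ is a quasi--cube}.
\end{gathered}
\end{equation}

For quasi--cubes of side $O(\ell)$ we have $U(Q)=2E_h(Q)+O(\ell^{d-2})$, and much larger ones give negative values in \eqref{Gf}. It follows that $\Gf=2\gamma_d(h)+O(h^{2-d})$, and that a maximizer in \eqref{Gf} has sides $\sim\ell$. The same holds with $\EE(\sigma_{Q,j})$ in place of $U(Q)$. Thus \eqref{Uj} proves the second assertion of Theorem~\ref{t:exact}.

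If $d-1$ is open, then $r=0$ and
\begin{equation}\label{open}
U(v)=\EE(\sigma_{v,-1})=E_b([v])+E_a([v+2]).
\end{equation}
For $d\ge3$ this follows from \eqref{Uj}. For $d=2$ it holds because filling a corner with a zero changes the energy by $-a\le0$. In this case $E_a([v])$ and $E_b([v])$ are separately minimized by quasi--cubes at fixed $|v|$. Indeed, their mixed derivatives are $(2(\pm\xi-1)+O(\eps))\ell^{d-3}<0$ for $d\ge3$, and $-a,-b\le0$ for $d=2$.

\subsection{The exact relaxation height}
\label{s:main}
\pf{Proof of Theorem~\ref{t:exact}}
By Theorem~\ref{t:states} we have to compute $V=V_\mi$. If $\Gamma_d(a)\le\Gf$, then $a\ge h/3$, and the Ising path made of zeros fits in the torus and gives $V\le\Gamma_d(a)$.

\medskip\noindent
Step 1: \emph{a first cut.} In this step $f_t$, $y_t$ and $n_t$ refer to dimension $d$. Let $m^*=\lfloor\ell^d\rfloor$, and suppose first that $\lambda\le\theta_dh$. Since $\theta_d<1/(d-1)$, we have $f_b>0$ on $(0,(1+\delta)\ell^d]$ for small $\delta$. Stop a path from $\mi$ when $|A|=n_a$ or $|B|=m^*$ for the first time. Until then $\EE\ge0$. In the first case $\EE\ge\Gamma_d(a)$, with equality only if $B=\emptyset$ and $A$ has minimal perimeter. In the second case, concavity gives $\EE\ge f_a(m^*)+f_b(m^*)-O(h^{2-d})$. Hence, with a constant depending only on $d$,
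\begin{equation}\label{cut}
V\ge\min\{\Gamma_d(a),\,2\gamma_d(h)-Ch^{2-d}\}\qquad(0<\lambda\le\theta_dh).
\end{equation}
This proves the theorem when $\theta<\theta_d$. From now on $\theta\ge\theta_d$.

If $\theta=\theta_d$, put $\bar n=n_a$. Otherwise fix $\theta'$ with $\theta_d<\theta'<\min\{\theta,3/4\}$, and put $\bar n=\lfloor y_{(1-\theta')h}\rfloor$. In both cases $\bar n<L$ if $C_0$ is large. Consider the configurations with $|A|\le\bar n$ and $|B|\le(1+\delta)\ell^d$, for small $\delta$. They satisfy $\EE\ge0$. Those with $|A|=\bar n$ satisfy $\EE\ge\Gamma_d(a)$ in the first case. In the second case they satisfy
\[
\EE\ge f_a(\bar n)+\min\{0,f_b((1+\delta)\ell^d)\}\ge2\gamma_d(h)+ch^{1-d}>\Gf .
\]
So a path from $\mi$ to negative energy on which $\EE<\Gamma_d(a)$ and $\EE\le\Gf$ must cross the \emph{window}
\[
(1-\delta)\ell^d\le|B|\le(1+\delta)\ell^d
\]
while $|A|<\bar n$. In the window,
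\[
\EE\ge2f_h(|B|)+\big[f_a(|A|)-f_a(|B|)\big]+\big[P(B)-2d|B|^{1-1/d}\big]+2N .
\]
Each of the last three terms is therefore at most $C\delta\ell^{d-1}$. Given $\eps$, we can choose $\delta$ so small that in the window
\begin{equation}\label{win}
|A|\le(1+\eps)\ell^d,\qquad N\le\eps\ell^{d-1},\qquad P(B)\le(1+\eps)2d\ell^{d-1}.
\end{equation}
When $|B|=m^*$, these bounds hold with $\eps=o(1)$.

\medskip\noindent
Step 2: \emph{the upper bound $V\le\Gf$.} Let $\sigma\le\sigma'$ be symmetric, with $N(\sigma')=0$. Add first the missing sites of $A$ and then those of $B$, each in order of increasing $\sum_ix_i$. We call this a \emph{filling}. The perimeter is monotone on down--sets, so along a filling
\[
\EE\le\EE(\sigma')+2N(\sigma)+O(h)\|\sigma-\sigma'\|.
\]
We go through the frames $\sigma_{Q,r-1}$ of an increasing sequence of quasi--cubes, until the sides reach $3d/h$ and the energy is negative. The first frame is reached at energy $O(1)$. Let $Q=[v]$ and $Q'=[v+\e_i]$ be consecutive. If the sides of $Q$ are not within a factor $1\pm h^{1/3}$ of $\ell$, a filling joins the two frames at height $2E_h(Q')+O(\ell^{d-2})<\Gf$.

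Otherwise $\Gf\ge U(Q)+c\ell^{d-2}$. Let $\sigma_Q$ be a symmetric minimizer for $U(Q)$, equal to $\sigma_{Q,-1}$ if $d-1$ is open. The values of $E_a(A)+E_b(B)$ on the symmetric configurations between $\sigma_{Q,r}$ and $\sigma_{Q,r-1}$ differ by $O(\ell^{d-3})$. Hence $N(\sigma_Q)=O(\ell^{d-3})$, and a reversed filling leads from $\sigma_{Q,r-1}$ to $\sigma_Q$ at height $U(Q)+O(\ell^{d-3})$.

Next we follow the staircase of Lemma~\ref{l:layer}, item~3, for a face $F$. At the point $(n,m)$ we add to $A$ a copy of $C_n$ in the hyperplane $x_i=v_i+2$, and to $B$ a copy of $C_m$ in the hyperplane $x_i=v_i$. If $d-1$ is open, we take $F=F_{Q^+}$ and stop when $m=|F_Q|$. Otherwise $F$ is $F_Q$ with all its sides shortened by $2r+2$. No plus--minus bond is created, so the energy is
\[
U(Q)+g_{d-1}(n,m)\le U(Q)+J_{d-1}(F_{Q^+})\le\Gf .
\]
The final configuration is below $\sigma_{Q',r-1}$ and differs from it at $O(\ell^{d-2})$ sites. By \eqref{U}, a last filling reaches that frame at height $U(Q)+o(\ell^{d-2})$. This proves $V\le\Gf$.

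\medskip\noindent
Step 3: \emph{decomposition into layers.} Assume, for a contradiction, that $V<\min\{\Gamma_d(a),\Gf\}$. By Lemma~\ref{l:mono} there is an increasing optimal path. Since $\lambda\le2d$, the energy is convex in each single spin, so a jump from minus to plus can be made through zero without raising the height. We stop the path at the end of the window, lift it to $\Z^d$, and apply Lemma~\ref{l:sym}. The result is an increasing path of symmetric configurations with $\EE\le V$, on which each step adds one site to $A$ or to $B$.

We use the quantitative Wulff inequality of \cite{FMP} in the following form. If $P(D)\le(1+\delta)2d|D|^{1-1/d}$, then the union of the unit cubes of $D$ differs from an axis--parallel cube of the same volume by a set of volume at most $C\sqrt\delta\,|D|$. Since $B$ is a down--set, for small $\delta$ we may add to \eqref{win} the inclusion $[0,(1-\eps)\ell]^d\subset B$.

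From now on $f_t$, $e_t$, $n_a$ and $n_b$ are those of Section~\ref{s:layer} with $k=d-1$. Note that $Y_{d-1}=\ell^{d-1}$. The \emph{layer} $(i,l)$ has sizes
\[
m_{i,l}=|B\cap\{x_i=l\}|,\qquad n_{i,l}=|A\cap\{x_i=l+2\}|.
\]
Let $l\ge\ell/2$. Since $A$ is a down--set, in the window the hyperplane $x_i=l$ contains at most $C\eps\ell^{d-1}$ sites of $A$ with a transverse coordinate larger than $(1-\eps)\ell$.

Put $\eta'=\eta^{d-1}/3$. A layer is \emph{full} if $m_{i,l}\ge(1-\eta')\ell^{d-1}$, and \emph{started} if $m_{i,l}\ge n_b$. Let $v_i\le\bar v_i$ be the numbers of full and of started layers in the direction $i$. They are nondecreasing along the path. In the window both are $(1+O(\eps))\ell$. This follows from the bound on the volume, except for $\bar v$ when $d=2$, where we use $|\bar v|=P(B)/2$.

The truncation $\sigma^\circ=(A\cap[v+2],B\cap[v])$ is $v$--thick. Indeed, the section of $B$ at $x_i=v_i-1$ and that of $A$ at $x_i=v_i+1$ have at least $(1-\eta'-\eps)\ell^{d-1}$ sites each. A section that did not contain $[0,\rho)^{d-1}$ would have at most $(1-3\eta'+C\eps)\ell^{d-1}$ sites.

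Choose an order of the axes. For $l\ge v_i$, the \emph{piece} $(i,l)$ of $B$ consists of its sites with $x_i=l$ and $x_{i'}<v_{i'}$ for all earlier axes $i'$. The pieces of $A$ are defined in the same way, with $l+2$ and $v+2$. The pieces partition $B\setminus[v]$ and $A\setminus[v+2]$. By \eqref{mod}, each piece contributes its own $(d-1)$--dimensional energy. If the two pieces $(i,l)$ have sizes $m$ and $n$, at least $(m-n)_+$ plus--minus bonds start in the piece of $B$. Hence
\begin{equation}\label{peel}
\EE(\sigma)\ge\EE(\sigma^\circ)+\sum_{\rm pieces}g_{d-1}(n,m).
\end{equation}

For every piece $n\le(1+C\eps)\ell^{d-1}$, so $f_a(n)=f_h(n)+\lambda n\ge(\lambda-C\eps h)n\ge0$. Since also $m<(1-\eta')\ell^{d-1}$, for $m\ge1$ we obtain
\[
g_{d-1}(n,m)\ge f_h(m)-C\eps hm\ge c\,m^{(d-2)/(d-1)} .
\]
Thus each term in \eqref{peel} is at least $chm$. It is at least $c\ell^{d-2}$ if the layer is started, because the piece is then nonempty and has at least $n_b-C\eps\ell^{d-1}$ pluses. With \eqref{thick}, this gives
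\begin{equation}\label{coer}
\EE(\sigma)\ge U(v)+c\ell^{d-2}(|\bar v|-|v|)+ch\big(|B\triangle[v]|-C\ell^{d-2}\big).
\end{equation}

\medskip\noindent
Step 4: \emph{choice of the time.} Let $Q$ attain $\Gf$, and let $s\sim d\ell$ be the sum of its sides. We claim that $|\bar v|\le s$ at the beginning of the window, and that $|v|>s$ at its end.

When $|B|=m^*$, all the $v_i$ and $\bar v_i$ are $\sim\ell$. If $|\bar v|>s$ at the beginning, monotonicity forces $\bar v_i\sim\ell$ at that time, so $U(\bar v)\sim2\gamma_d(h)$. Since $\EE\le\Gf$, \eqref{coer} and \eqref{U} give $|\bar v|-|v|=o(\ell)$ and $|B\triangle[v]|=o(\ell^d)$. Hence $|B|\sim\ell^d$, which is false at the beginning of the window. If $|v|\le s$ at the end, then $v_i\sim\ell$ there, and we reach the same contradiction.

Let $T_0$ be the last time at which $|\bar v|\le s$, and let $T_1>T_0$ be the first time at which $|v|>s$. Some layer $(i,l)$ is full at $T_1$ and not started at $T_0$. Its sizes $(n_{i,l},m_{i,l})$ follow a staircase to which item~2 of Lemma~\ref{l:layer} applies. So there is a time at which this layer is started, is not full, and satisfies $(\alpha)$ or $(\beta)$. This time lies strictly between $T_0$ and $T_1$, and therefore
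\[
|v|\le s<|\bar v| .
\]

\medskip\noindent
Step 5: \emph{the energy at that time.} Put $w=|\bar v|-|v|-1\ge s-|v|$. By \eqref{U}, $U(v)\ge U(Q)-C\eps\ell^{d-2}w$. We take the axis $i$ first in \eqref{peel}, so that the piece $(i,l)$ is the whole layer. There are $w$ other started layers that are not full. For small $\eps$, therefore,
\[
\EE\ge U(Q)+g_{d-1}(n_{i,l},m_{i,l})+c\ell^{d-2}w .
\]
In case $(\beta)$ this is at least $\Gf$. In case $(\alpha)$ the dimension $d-1$ is open, and $n_a\le n_{i,l}\le(1+C\eps)\ell^{d-1}$. Hence
\[
g_{d-1}(n_{i,l},m_{i,l})\ge\Gamma_{d-1}(b)+E_a(F_{Q^+})-C\eps\ell^{d-2},
\]
and again $\EE\ge\Gf$ if $w\ge1$.

There remains case $(\alpha)$ with $w=0$, in which $|v|=s$ and $l=v_i$. Now we take the axis $i$ first for $B$ and last for $A$, and we drop the plus--minus bonds that do not belong to $\sigma^\circ$. The piece $(i,l)$ of $B$ contributes at least $\Gamma_{d-1}(b)$. The other pieces of $B$ have fewer than $n_b$ sites, so their energies are nonnegative. So are the energies of the pieces of $A$.

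The piece $(i,l)$ of $A$ lies in a copy $F$ of the face of $[v+2]$ orthogonal to $\e_i$. It is nonempty and has at least $n_a-C\eps\ell^{d-1}$ sites. By item~1 of Lemma~\ref{l:layer}, it contributes at least $E_a(F)$. Using \eqref{thick}, \eqref{open} and the remark that follows \eqref{open}, we conclude that
\begin{align*}
\EE&\ge E_b([v])+E_a([v+2+\e_i])+\Gamma_{d-1}(b)\\
&\ge E_b(Q)+E_a(Q^+)+E_a(F_{Q^+})+\Gamma_{d-1}(b)\ \ge\ \Gf .
\end{align*}
In every case we have contradicted $\EE\le V<\Gf$. \qed

\subsection{Asymptotics for all positive chemical potentials}
For $\mu\ge0$ put $\mathcal T_\mu(\sigma)=P(A)+P(B)+2N+\mu|A\setminus B|$. The polytope $W_\mu$ is defined by the inequalities
\[
\nu\cdot y\le w_{|\nu|}:=2|\nu|+\min\{2|\nu|,\mu\},\qquad\nu\in\{-1,0,1\}^d\setminus\{0\},
\]
where $|\nu|$ is the number of nonzero entries of $\nu$. We return to the usual coordinates of $\Z^d$.

\begin{lemma}\label{l:wulff}
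For every configuration on $\Z^d$ with $A$ finite,
\[
\mathcal T_\mu(\sigma)\ge d\,|W_\mu|^{1/d}|B|^{1-1/d}.
\]
\end{lemma}

\pf{Proof}
We may assume $B\ne\emptyset$. By the existence theorem for power diagrams with prescribed volumes \cite{AHA}, there are numbers $\phi_x$, $x\in B$, such that the cells
\[
D_x=\{y\in W_\mu:\ x\cdot y-\phi_x\ge x'\cdot y-\phi_{x'}\text{ for all }x'\in B\}
\]
all have volume $|W_\mu|/|B|$. For $y\in D_x$ and $y'\in D_{x'}$ one has $(y-y')\cdot(x-x')\ge0$.

The $d$ coordinate widths of a cell add up to at least $d(|W_\mu|/|B|)^{1/d}$. The cells of the sites on a line parallel to an axis project onto that axis as ordered intervals with disjoint interiors. Call a pair $(x,e)$, with $e\in\{\pm\e_i\}$, \emph{extremal} if $x$ is the last site of $B$ on its line in the direction $e$. Summing the widths gives
\[
d\,|W_\mu|^{1/d}|B|^{1-1/d}\le\sum_{(x,e)\ \rm extremal}\ \max_{y\in D_x}y\cdot e .
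\]

We group the extremal pairs according to the site $z=x+e\notin B$. The directions $e^1,\dots,e^k$ in one group lie on distinct axes. Let $y^1,\dots,y^k$ be the corresponding maximizers, and let $\bar y\in W_\mu$ be their mean. Summing $(y^i-y^{i'})\cdot(e^i-e^{i'})\le0$ over $i$ and $i'$, we get
\[
\sum_iy^i\cdot e^i\le\bar y\cdot\sum_ie^i\le2k+\min\{2k,\mu\}.
\]
The terms $2k$ add up to $4\sum_i|\pi_iB|\le P(A)+P(B)$. The term $\min\{2k,\mu\}$ is at most $\mu$ if $z$ is a zero. If $z$ is a minus, it is at most twice the number of plus--minus bonds at $z$. \qed

\pf{Proof of Theorem~\ref{t:wulff}}
Again $\Gm=V_\mi$. For $\lambda\le\theta_dh$ we have $\gamma_d(a)\le2\gamma_d(h)$, and the claim follows from \eqref{cut} and $V_\mi\le\Gamma_d(a)$. For the other values of $\lambda$ put $R^*=(d-1)/(2h)$. Note that $|W_\lambda|$ is a Lipschitz function of $\lambda$, and that $|W_0|(R^*)^{d-1}=2\gamma_d(h)$.

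Lower bound: at fixed $h$ the energy $\EE$ is nondecreasing in $\lambda$, and hence so is $V_\mi$. Thus \eqref{cut} at $\lambda=\theta_dh$ covers the range $\theta_dh\le\lambda\le2h$.

For $\lambda\ge2h$ we use $\EE=\mathcal T_{\lambda-h}-2h|B|$. Stop a path from $\mi$ when $|B|$ first equals $m=\lfloor|W_{\lambda-h}|(R^*)^d\rfloor$. If $|A|\ge L$ at some time until then, we have $\EE\ge h(L-3m)$ at that time, which exceeds the claimed value for large $C_0$. Otherwise Lemma~\ref{l:wulff} applies throughout. It shows that $\EE\ge0$ until the stopping time, and that $\EE\ge|W_{\lambda-h}|(R^*)^{d-1}-O(1)$ at that time.

Upper bound: take $\mu=\lambda$. For an integer $R\ge0$, let $t_\nu=\lfloor Rw_{|\nu|}\rfloor$. Define $\sigma_R(x)=+1$ if $\nu\cdot x\le t_\nu$ for all $\nu$. Otherwise let $\sigma_R(x)=0$ if $\nu\cdot x\le t_\nu+\mathbf 1_{\{2|\nu|>\lambda\}}$ for all $\nu$, and $\sigma_R(x)=-1$ if not. We pass from $\sigma_R$ to $\sigma_{R+1}\ge\sigma_R$ by updating the sites in order of increasing $\sum_i i\,x_i$. An intermediate configuration equals $\sigma_{R+1}$ on one side of a hyperplane $\Pi$ and $\sigma_R$ on the other, and $\Pi$ is not orthogonal to any $\nu$.

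Fix a large constant $C$. In the region occupied by the droplet, $O(1+R^{d-2})$ sites are within distance $C$ of two nonparallel hyperplanes among $\Pi$ and the hyperplanes $\{\nu\cdot y=Rw_{|\nu|}\}$. Each of them contributes $O(1)$ to $\mathcal T_\lambda$, uniformly in $\lambda$, because zeros occur only if $\lambda<2d$.

Everywhere else the interface is flat, with some normal $\nu$. For each site of the first lattice plane outside $B$, it costs $2|\nu|+\lambda$ if that plane carries zeros and $4|\nu|$ if it does not. In both cases the cost is $w_{|\nu|}$. This plane has one site per area $\|\nu\|_2$. The fundamental cells of the sites being counted project onto disjoint subsets of the face $RF_\nu$, where $F_\nu=W_\lambda\cap\{\nu\cdot y=w_{|\nu|}\}$. Therefore
\[
\mathcal T_\lambda\le R^{d-1}\sum_\nu\frac{w_{|\nu|}}{\|\nu\|_2}|F_\nu|+O(1+R^{d-2})=d\,|W_\lambda|R^{d-1}+O(1+R^{d-2}).
\]
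Moreover $|B|\ge|W_\lambda|R^d-O(R^{d-1})$. For $R\le d/h+1$ it follows that
\[
\EE\le\mathcal T_\lambda-2h|B|\le|W_\lambda|\big(dR^{d-1}-2hR^d\big)+O(h^{2-d}).
\]
The right--hand side is negative at $R=\lceil d/h\rceil$, and its maximum is $|W_\lambda|(R^*)^{d-1}+O(h^{2-d})$. \qed

\end{document}
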